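\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand\RR{\mathbb R}
\newcommand\del{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\cH{\mathcal H}
\newcommand\cD{\mathcal D}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\fd{\mathfrak d}
\newcommand\ul{\underline\lambda}
\newcommand\lea{\lessapprox}

\begin{document}
\title{Global solution to wave and Klein-Gordon systems with distinct speeds and no null condition in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We couple a wave equation of speed $c$ to a Klein-Gordon equation of speed $1$ in $\RR^{2+1}$ through arbitrary quadratic terms $\del u\,v$ and $\del u\,\del v$. For every $c\ne1$ we prove that small, smooth and localised data give global solutions, which decay and scatter. We assume no null condition, no conservation law and no compact support. For $c<1$ the system has a space-time resonance, and rays that graze the wave cone make the highest order energy estimate critical. We control these rays by a smoothing estimate for the Klein-Gordon equation near a timelike cone.
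\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Model of interest}
Let $c>0$. We study the system
\begin{equation}\label{model}
\del_t^2u-c^2\Delta u=B_1(\del u;v,\del v),\qquad
\del_t^2v-\Delta v+v=B_2(\del u;v,\del v)
\end{equation}
in $\RR^{2+1}$, for real vector-valued $u$ and $v$. Each component of $B_1$ and $B_2$ is an arbitrary linear combination, with constant coefficients, of the products $\del_\mu u_j\,v_k$ and $\del_\mu u_j\,\del_\nu v_k$. The data are
\begin{equation}\label{data}
(u,\del_tu,v,\del_tv)(1,\cdot)=(u_0,u_1,v_0,v_1).
\end{equation}
Dong \cite{Dong} proved small data global existence when $c=1$ and $B_1,B_2$ are combinations of the null forms $Q_{\mu\nu}(u,v)$. Our aim is to treat all other speeds, and to show that for these speeds no structure is needed.

\paragraph{Brief history}
The theory in $\RR^{3+1}$ goes back to Georgiev \cite{Georgiev} and Katayama \cite{Katayama}. In $\RR^{2+1}$, besides \cite{Dong}, global results were obtained by Ma \cite{Ma}, Stingo \cite{Stingo}, Dong--Wyatt \cite{DW}, Dong--Ma--Yuan \cite{DMY} and Zhang \cite{Zhang}, and an almost global one by Ifrim--Stingo \cite{IS}. Dong--Guo--Li \cite{DGL} described the asymptotics of the Klein-Gordon-Zakharov system. All these papers take equal speeds and use Lorentz boosts. For the problem in $\RR^{1+1}$ see Zhao \cite{Zhao}.

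In plasma models the speeds are different \cite{OTT}. In $\RR^{3+1}$, systems with several speeds were treated by Sideris--Tu \cite{ST} for waves, and by Germain \cite{Germain}, Ionescu--Pausader \cite{IP} and Deng \cite{Deng} for Klein-Gordon fields. The closest work in $\RR^{2+1}$ is that of Deng--Ionescu--Pausader \cite{DIP} on the Euler--Maxwell system for electrons. That system is quasilinear, but both of its fields are massive and decay almost like $t^{-1}$. In \eqref{model} every nonlinear term contains a factor that decays only like $t^{-1/2}$. We know of no earlier global result for the class \eqref{model} with $c\neq1$.

\paragraph{Major difficulties and key ideas}
This paragraph is only a guide to the proof.

First, the boosts are lost, and the plain energy estimate allows growth like $\exp(\epsilon t^{1/2})$. The time resonances form a hypersurface, so a normal form cannot remove the nonlinearity. We keep the rotation, and work in Bourgain spaces \cite{Bourgain} on dyadic time intervals. A power of time is gained from the rotational curvature of the resonant set (Lemma \ref{res}). The use of an $L^2$ bound for oscillatory integral operators at this point follows an idea of \cite{DIP}.

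Second, if $c<1$, a Klein-Gordon wave of velocity $c$ travels together with the outgoing wave, and the pair radiates a backward wave. This is a space-time resonance. Formally it gives the wave profile a tail $|x|^{-3/2}$. We therefore use weights below $|x|^{1/2}$ in $L^2$, together with a separate pointwise norm.

Third, if $c<1$, a ray of speed $1$ can graze the cone $|x|=ct$ and stay near it for a time $t^{1/2}$. Along such a ray the integral of $\del u$ does not decay. So the term $\del u\,\del v$ is critical at the highest order, and even a logarithmic loss would be fatal. The ghost weight of Alinhac \cite{Alinhac}, which is used in \cite{Dong}, has no sign on a timelike cone. We replace it by a smoothing estimate in the sense of Kato \cite{Kato} (Lemma \ref{kato}). Related estimates for static weights and for boundaries are due to Barcel\'o--Ruiz--Vega \cite{BRV} and Tataru \cite{Tataru}.

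\paragraph{Main theorem}
Let $\Gamma$ denote any of $\del_1$, $\del_2$ and $\Omega=x_1\del_2-x_2\del_1$, and write $\|\cdot\|=\|\cdot\|_{L^2(\RR^2)}$.

\begin{theorem}\label{main}
Let $c>0$, $c\ne1$ and $\delta>0$. There are an integer $K$ and $\epsilon_0,\gamma>0$ such that, if
\[
\epsilon:=\sum_{|I|\le K}\big\|\la x\ra^{2/3}\Gamma^I(\nabla u_0,u_1,v_0,\nabla v_0,v_1)\big\|\le\epsilon_0,
\]
then \eqref{model}--\eqref{data} has a unique solution with $(\del u,v,\del v)\in C([1,\infty);H^K)$. It satisfies
\begin{equation}\label{decay}
|\del u|\lesssim\epsilon\,t^{-1/2+\delta},\qquad
|v|+|\del v|\lesssim\epsilon\,t^{-1/2+\delta}\la x\ra^{-1/2}.
\end{equation}
Moreover, there is a solution $(u_+,v_+)$ of the linear system such that
\[
\|\del(u-u_+)(t)\|+\|\del(v-v_+)(t)\|+\|(v-v_+)(t)\|\lesssim\epsilon\,t^{-\gamma}.
\]
\end{theorem}

Together with \cite{Dong}, this shows that the null form system studied there has global small solutions for every wave speed. We do not treat self-interactions or quasilinear terms, and we have not tried to lower $K$.

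\paragraph{Organisation}
Section \ref{s2} introduces the function spaces. Section \ref{s3} contains the linear estimates, and Section \ref{s4} the trilinear ones. Theorem \ref{main} is proved in Section \ref{s5} by a fixed point argument.

\section{Preliminaries}\label{s2}

\subsection{Basic notations}

We write $r=|x|$, $\rho=r-ct$, $\omega(\xi)=\la\xi\ra$ and $\ul=\min(1,\lambda)$. The operators $P_\lambda$, $P_{\le\lambda}$ and $P_{>\lambda}$ are smooth radial Littlewood--Paley projections. For dyadic $A\ge1$, let $\Pi_{\le A}$ be $P_{\le A}$ composed with the projection on the angular modes $|m|\le A$. Put $\Pi_{\le1/2}=0$ and $\Pi_A=\Pi_{\le A}-\Pi_{\le A/2}$.

Fix $\delta_1>0$, small in terms of $c$ and $\delta$, and put
\[
\delta_{j+1}=\delta_j^3,\quad\sigma=\delta_2,\quad\alpha=\tfrac12-\delta_5,\quad\beta=\tfrac12-\delta_6,\quad b=\tfrac12+\delta_9,\quad K\ge\delta_9^{-2}.
\]
We work on dyadic time intervals $I_T=[T/2,2T]$, and mixed norms are taken over $I_T$ unless stated otherwise. We assume that $T$ is large, and use two dyadic numbers
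\[
M\sim T^{\delta_2},\qquad L\sim T^{\delta_9}.
\]
The letter $C$ denotes constants that depend only on $c$. Implicit constants may also depend on the parameters and on the system. A quantity is \emph{negligible} if it is $O(T^{-1000})$. We write $A\lea B$ if $A\lesssim L^CB$ up to a negligible error. This notation absorbs powers of $\log T$.

We call $e^{\pm ict|D|}h(t)$ a \emph{massless wave} and $e^{\pm it\omega(D)}h(t)$ a \emph{massive wave}, with \emph{profile} $h$. The wave is \emph{free} if $h$ does not depend on $t$. Let
\[
N=c|D|u+i\del_tu=e^{-ict|D|}g,\qquad V=\omega(D)v+i\del_tv=e^{-it\omega(D)}f.
\]
Then \eqref{model} becomes $\del_tU=F(U,U)$ for $U=(g,f)$, where
\[
F=(F_w,F_k)=\big(ie^{ict|D|}B_1,\ ie^{it\omega(D)}B_2\big).
\]
Here $B_1$ and $B_2$ are sums of products $(h_0(D)N_j)(h_1(D)V_k)$, in which either factor may be conjugated, with $h_0\in\{1,\xi_a/|\xi|\}$ and $h_1\in\{1,\xi_a/\omega,1/\omega\}$. These multipliers shift angular modes by at most one, and their commutators with $\Gamma$ are of the same form. They are bounded on $L^2(\la x\ra^{2a}dx)$ for $0\le a<1$. We usually omit them, and the indices $j,k$.

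\subsection{Function spaces}

Let $\cD=(|D|/\la D\ra)^{-\sigma}$. For a massless profile $g$ and a massive profile $f$ we set
\begin{gather*}
\|g\|_Z=\|\la x\ra^\alpha\cD g\|,\quad\|f\|_Z=\|\la x\ra^\beta f\|,\quad
\|g\|_Y=\sum_{|I|\le10}\|\la x\ra^{1+\delta_5}\Gamma^Ig\|_{L^\infty},\\
\|g\|_\cH^2=\sum_{|I|\le K}\|\Gamma^I\cD g\|^2,\quad\|f\|_\cH^2=\sum_{|I|\le K}\|\Gamma^If\|^2,\quad
\|h\|_*^2=\sum_{|I|\le20}\|\la x\ra^{1/3}\Gamma^Ih\|^2.
\end{gather*}
The Sobolev inequality in polar coordinates gives
\begin{equation}\label{sob}
\la x\ra^{1/2}|h(x)|\lesssim\sum_{|I|\le2}\|\Gamma^Ih\|_{L^2(||y|-|x||\le1)}.
\end{equation}
By this and the Stein--Weiss inequality, the $Z$ and $Y$ norms of $h$ are bounded by $\sum_{|I|\le12}\|\la x\ra^{2/3}\Gamma^Ih\|$. The linear flows cost a factor $T^a$ in the weight $\la x\ra^a$. We thus have the crude bounds
\begin{equation}\label{crude}
\|F\|_Z+\|F_w\|_Y\lesssim T^2\|g\|_*\|f\|_*,\qquad\|F\|_\cH\lesssim\|g\|_\cH\|f\|_\cH\qquad(t\in I_T).
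\end{equation}

Let $E$ be a Hilbert space, and let $\tilde h(\tau)$ be the Fourier transform of $h(t)$ in time. We call $|\tau|$ the \emph{modulation}, and define
\[
\|h\|_{H^a_TE}^2=T^{-1}\int\la T\tau\ra^{2a}\|\tilde h(\tau)\|_E^2\,d\tau.
\]
If $h^{>\mu}$ is the part of $h$ with $|\tau|>\mu$, then
\begin{equation}\label{mod}
\begin{gathered}
\int\|\tilde h(\tau)\|_E\,d\tau\lesssim\|h\|_{H^b_TE},\\
\|h^{>\mu}\|_{L^2E}\lesssim\min\big(\mu^{-1/2}\|h\|_{H^b_TE},\ \mu^{-1}\|\del_th\|_{L^2(\RR;E)}\big).
\end{gathered}
\end{equation}
The first bound lets us write any wave as a superposition of free waves multiplied by $e^{i\tau t}$. Estimates for free waves that are uniform in $\tau$ therefore extend to profiles in $H^b_TE$. We use this without further comment.

Let $\chi_T=\chi(t/T)$ be smooth and supported in $I_T$, with $\sum_{T\ge1}\chi_T=1$ for $t\ge1$. Let $\psi_T=\psi(t/T)$ be smooth, supported in $[T/4,4T]$ and equal to $1$ on $I_T$. The standard Duhamel estimate \cite[Section 2.6]{Tao}, rescaled, says that for all dyadic $T'$
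\begin{equation}\label{duh}
\sup_t\Big\|\int_1^t\chi_TG\Big\|_E+\Big\|\psi_{T'}\int_1^t\chi_TG\Big\|_{H^b_{T'}E}\lesssim[G]_E:=T\|\chi_TG\|_{H^{b-1}_TE}.
\end{equation}
If $\|G\|_{L^2E}\lesssim T^C$, interpolation between $H^{-b}_T$ and $H^0_T$ gives
\begin{equation}\label{dual}
[G]_E\lea\sup\Big\{\Big|\int\chi_T\la G,h\ra_E\,dt\Big|:\ \|h\|_{H^b_TE}\le1\Big\}.
\end{equation}

\subsection{Packets}

A \emph{packet of width $X$}, where $1\le X\le T^{101}$, is a profile whose frequencies and angular modes are $O(L)$, measured in the norm $\|h\|_{[X]}=\|\la x/X\ra^Kh\|$. For a massless packet we also require that its frequencies have a fixed size $\lambda$, and that $X\ge1/\lambda$. We denote the width by $X_0$ for massless packets and by $X_1$ for massive ones. Note that $X_0^{1/2-\alpha}\le T^{C\delta_5}$ and $X_1^{1/2-\beta}\le T^{C\delta_6}$.

\begin{definition}
A \emph{potential} is a wave whose profile $h(t)$ is a packet with $\|\del_th\|_{L^2(\RR;L^2)}\lesssim T^{-1/20}$ and
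\[
\|h\|_{H^b_T[X_0]}\lesssim\ul^\sigma X_0^{-\alpha}\ \text{ (massless case)},\qquad
\|h\|_{H^b_T[X_1]}\lesssim X_1^{-\beta}\ \text{ (massive case)}.
\]
\end{definition}

\begin{lemma}\label{dec}
Let $\|h\|_{H^b_TZ}\lesssim1$, $\|h\|_{H^b_T\cH}\lesssim T$ and $\|\del_th\|_{L^2(\RR;L^2)}\lesssim T^{-1/20}$. Then $h$ is a sum of $O(\log^2T)$ profiles of potentials and a remainder that is $O(T^{-10})$ in $H^b_T$ with values in the $*$ norm.
\end{lemma}

\begin{proof}
Let $\{\varphi_X\}_{X\ge1}$ be a radial dyadic partition of unity in $x$. In the massive case use the pieces $\Pi_{\le L}\varphi_Xh$. In the massless case use $P_\lambda\cD^{-1}\Pi_{\le L}\varphi_X\cD h$, with $X_0=X+1/\lambda$. By Bernstein's inequality such a piece has norm
\[
\lesssim\ul^\sigma\min(1,\lambda X)X^{-\alpha}\lesssim\ul^\sigma X_0^{-\alpha}.
\]
Its time derivative is bounded by duality: the operator $P_\lambda\cD^{-1}\varphi_X\cD$ is bounded on $L^2$, because $\cD\varphi_XP_\lambda$ has norm $\lesssim\ul^{-\sigma}$. For the latter, use Bernstein's inequality on frequencies below $\lambda$, noting that $\|\varphi_XP_\lambda\|_{L^2\to L^1}\lesssim X$, and that for $X>1/\lambda$ the kernel of $\widehat{\varphi_X}$ is concentrated at scale $1/X<\lambda$.

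The pieces of width at least $T^{100}$ go to the remainder, because $\alpha,\beta>1/3+1/7$. So does $(1-\Pi_{\le L})h$, by interpolation between $Z$ and $\cH$.
\end{proof}

\section{$L^2$ and $L^\infty$ estimates for the linear equations}\label{s3}

\subsection{Klein-Gordon waves near the wave cone}

Let $\Lambda_0$ be a large constant, and put
\[
w=w_T=T^{-1/2}\la\rho\ra^{-(1+\delta_5)/2}.
\]
Since $w(t,x)\lesssim\la x-y\ra w(t,y)$, smooth Fourier multipliers of order zero are bounded on $L^2(w\,dx)$.

\begin{lemma}\label{kato}
(a) Let $(\del_t+i\omega(D))V=G$, where $G$ is supported in $t\in I_T$ and $V$ has frequencies $\ge\Lambda_0$. Then
\[
\sup_t\|V(t)\|+\|w^{1/2}V\|_{L^2([T/8,8T]\times\RR^2)}\lesssim\|V(T/16)\|+\|w^{-1/2}G\|_{L^2L^2}.
\]
(b) Let $\phi$ be a free massive wave of norm $1$, and let $X\ge1$. Then
\[
\int_{I_T}\int_{|\rho|\le X}|\phi|^2\,dxdt\lesssim XT^{2/3}.
\]
If $c>1$, the integral of $|\phi|^2$ over each cone $\{\rho=\mathrm{const},\ t\in I_T\}$ is $O(1)$.
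\end{lemma}

\begin{proof}
Write $V=(\del_t-i\omega(D))v$, where $(\del_t^2-\Delta+1)v=G$ and the energy of $v$ at time $T/16$ is $\sim\|V(T/16)\|^2$. Let $E$ be the supremum of the energy. Let $\zeta_1(t)$ be a cutoff at scale $T$, equal to $1$ on $[T/8,8T]$ and supported in $(T/16,16T)$. Put
\[
W=\iint\zeta_1^2w\,(|\del v|^2+|v|^2)\,dxdt,\qquad S=\|w^{-1/2}G\|_{L^2L^2}^2.
\]
The energy identity gives $E\lesssim\|V(T/16)\|^2+(SW)^{1/2}$.

If $c>1$, the cones are spacelike, so the same quantity bounds the integral of $|\del v|^2+|v|^2$ over each of them. Since $\int_{|\rho|\le T}w\,d\rho\lesssim1$ and $w\le1/T$ elsewhere, both (a) and (b) follow. From now on let $c<1$. For (a) it is enough to prove $W\lesssim E+S$.

\emph{Step 1. An ordinary differential equation.} Let $J\subset(0,\infty)$ be a compact interval. Let $\varphi\in C_c^\infty(J)$ solve $\varphi''+Q\varphi=h$, where $Q=e-m^2/\sinh^2y$ and $e\in\RR$. Put $\mu^2=|e|+m^2$. We claim that for some $y_1=y_1(e,m)\in J$,
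\begin{equation}\label{ode}
|\varphi'(y)|+|y-y_1|^{1/4}\mu|\varphi(y)|\lesssim H:=\int_J|y'-y_1|^{-1/4}|h(y')|\,dy',
\end{equation}
uniformly in $e$ and $m$. For bounded $\mu$ this is Gronwall's inequality.

For large $\mu$ write $Q=\mu^2q$. Then $q$ is bounded in $C^2$, $q'\ge0$ and $|q|+q'\gtrsim1$. If $y_1$ minimises $|q|$, then $|q|\gtrsim|y-y_1|$. Let $\bar k=\mu(|q|+\mu^{-2/3})^{1/2}$, so that $\mu|y-y_1|^{1/2}\lesssim\bar k\lesssim\mu$. It is enough to show
\begin{equation}\label{wkb}
\bar k^{-1/2}|\varphi'|+\bar k^{1/2}|\varphi|\lesssim\int_J\bar k^{-1/2}|h|.
\end{equation}
We use the Liouville--Green method \cite{Olver}, moving from right to left through three intervals. Put $k=|Q|^{1/2}$, and let $C_0$ be a large constant.
\begin{itemize}
\item Where $q\ge C_0\mu^{-2/3}$, set $\tilde\varphi=k^{1/2}\varphi$ and $ds=k\,dy$. Then $\tilde\varphi_{ss}+\tilde\varphi=k^{-3/2}h+p\tilde\varphi$, where
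\[
\int|p|\,ds\lesssim\mu^{-1}\int(q^{-3/2}+q^{-5/2})\,dy\lesssim1.
\]
Gronwall's inequality gives \eqref{wkb}.
\item The interval where $|q|\le C_0\mu^{-2/3}$ has length $O(\mu^{-2/3})$. Gronwall's inequality for $(\mu^{-1/3}\varphi',\mu^{1/3}\varphi)$ gives \eqref{wkb} there.
\item Where $q\le-C_0\mu^{-2/3}$, the functions $\varphi_\pm=k^{-1/2}\varphi'\pm k^{1/2}\varphi$ satisfy
\[
\varphi_\pm'=\pm k\varphi_\pm-\frac{k'}{2k}\varphi_\mp+k^{-1/2}h,\qquad|k'|\le k^2/2.
\]
Integrate $\varphi_+$ from the right, and $\varphi_-$ from the left endpoint, where it vanishes. The coupling terms are absorbed, and \eqref{wkb} follows.
\end{itemize}

\emph{Step 2. Separation of variables.} Put $t=e^z\cosh y$ and $r=e^z\sinh y$. The wave cone is $y=y_0$, with $\tanh y_0=c$. We have
\[
e^{2z}r^{1/2}(\del_t^2-\Delta+1)r^{-1/2}=-\del_y^2-P-\frac{\del_\theta^2+1/4}{\sinh^2y},\qquad P=-\del_z^2-e^{2z}.
\]
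Let $\varphi=T\zeta_1(t)\zeta_2(y)r^{1/2}v$, where $\zeta_2\in C_c^\infty(J)$ equals $1$ near $y_0$. The factor $T$ makes $L^2(dzdyd\theta)$ norms comparable to $L^2(dxdt)$ norms of $v$. Then
\[
\Big(\del_y^2+P+\frac{\del_\theta^2}{\sinh^2y}\Big)\varphi=h_1+h_2.
\]
Here $h_1$ comes from $G$, and $h_2$ comes from the cutoffs and the term $1/4$. With $\varpi(y)=\la T(y-y_0)\ra^{-(1+\delta_5)/2}\sim T^{1/2}w$, we have
\[
\int\varpi^{-1}|h_1|^2\lesssim T^{7/2}S,\qquad\int|h_2|^2\lesssim T^3E.
\]
Expand in angular modes and in the Dirichlet eigenfunctions of $P$, on a $z$-interval that contains the support of $\varphi$. Uniformly in $y_1$,
\[
\int\varpi\,|y-y_1|^{-1/2}\,dy\lesssim T^{-1/2}.
\]
Apply \eqref{ode} and Cauchy--Schwarz to each coefficient, and sum. Since $\|\varphi_z\|^2=\la P\varphi,\varphi\ra+\|e^z\varphi\|^2$ for each $y$, we get
\[
\int\varpi\,|\nabla_{z,y,\theta}\varphi|^2\lesssim T^{5/2}(S+E)+T^2\int\varpi|\varphi|^2.
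\]
Where $\zeta_2\ne1$ we have $w\lesssim1/T$. Hence $W\lesssim S+E+\iint\zeta_1^2w|v|^2$. The last term is $O(\Lambda_0^{-2}W)$ by the frequency assumption, and (a) follows.

\emph{Step 3. Proof of (b).} We may assume $X\le T^{1/3}$. For frequencies $\ge\Lambda_0$ use (a). For bounded frequencies take $v=\phi$, so that $E\lesssim1$. By \eqref{ode}, $\sup_y\|\varphi_y\|^2_{L^2_{z,\theta}}\lesssim T^3$. Also $\int|\varphi|^2\lesssim T$. Averaging over a $y$-interval of length $d=T^{-2/3}$ gives
\[
\sup_y\|\varphi\|_{L^2_{z,\theta}}^2\lesssim T/d+d^2T^3\lesssim T^{5/3}.
\]
It remains to integrate over $|y-y_0|\lesssim X/T$.
\end{proof}

\subsection{Pointwise and bilinear estimates}

On the angular mode $m$, a radial multiplier $s(|D|)$ has kernel $\int s(k)J_m(kr)J_m(kr')k\,dk$ with respect to $r'dr'$. Stationary phase in the integral representation of $J_m$ gives
\[
J_m(z)=\sum_\pm e^{\pm iz}a_m^\pm(z),\qquad|(z\del_z)^ja_m^\pm|\lesssim_j\la m\ra^{j+1}\la z\ra^{-1/2}.
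\]
Integrating by parts in $k$, we bound the kernel of $e^{\pm ict|D|}P_\lambda$, for every $j$, by
\begin{equation}\label{ker}
C_j\frac{\la m\ra^2\lambda^2}{\la\lambda r\ra^{1/2}\la\lambda r'\ra^{1/2}}\sum_{\pm,\pm}\Big\la\frac{\lambda(ct\pm r\pm r')}{\la m\ra}\Big\ra^{-j}.
\end{equation}
For $|m|\lesssim L$ and $t\in I_T$, van der Corput's lemma shows that the kernel of $e^{\pm it\omega(D)}P_{\le CL}$ is $\lea(Trr')^{-1/2}\log(2+rr')$.

Let $N$ and $V$ be free waves, massless and massive, whose profiles are packets of norm $1$. Let $t\in I_T$. By \eqref{ker}, there is $\Theta\ge0$ with $\|\Theta\|_{L^2\cap L^\infty(\RR)}\le1$ such that
\begin{equation}\label{ptN}
|N|+|\nabla N|\lea\la r\ra^{-1/2}\big(\Theta(r-ct)+\Theta(r+ct)\big).
\end{equation}
Moreover, $N$ is negligible outside the \emph{shell} $|\rho|\le L^2X_0$. We call $N$ \emph{narrow} if $X_0\le T/L^3$. In that case the shell lies in $r\sim T$, and $|N|\lea T^{-1/2}\Theta(\rho)$.

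The massive kernel bound, the usual dispersive estimate and Bernstein's inequality give
\begin{equation}\label{ptV}
|V|\lea\min\Big(1,\ \frac{X_1}T,\ \Big(\frac{X_1}{T\la r\ra}\Big)^{1/2}\Big).
\end{equation}
By non-stationary phase, $V$ is negligible for $r\ge t+L^2X_1$.

We use two more known estimates for free waves $\phi$. In the massive case $\|\phi\|_{L^4L^4}\lesssim\|\phi(0)\|_{H^{1/2}}$ \cite{Strichartz}. In the massless case
\begin{equation}\label{kss}
\|\la r\ra^{-1/2}\phi\|_{L^2L^2}\lesssim(\log T)^{1/2}\|\phi(0)\|.
\end{equation}
This is the estimate of \cite{KSS}. In the plane it follows by duality from Plancherel's theorem in $t$ and the trace inequality
\begin{equation}\label{circ}
\int_{|x|=R}|h|^2\lesssim\|h\|\,\|\nabla h\|,
\end{equation}
applied on the Fourier side.

\begin{lemma}\label{bil}
Let $N,V$ be as above, and let $\phi$ be a free wave of norm $1$. Then
\begin{align}
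\|V\|_{L^2L^\infty}&\lea X_1^{1/2}T^{-1/8},\qquad\|N\|_{L^2L^\infty}\lea1,\label{b1}\\
\|V\phi\|_{L^2L^2}&\lea(X_1/T)^{1/2}&&(\phi\text{ massless}),\label{b2}\\
\|N\phi\|_{L^2L^2}&\lea(\ul')^{1/2}&&(\phi\text{ of frequency }\lambda'),\label{b3}\\
\|N\phi\|_{L^2L^2}&\lea\min(1,X_0^{1/2}T^{-1/6})&&(\phi\text{ massive}),\label{b4}\\
\|N\phi\|_{L^2L^2}&\lea T^{-1/2}&&(\phi\text{ massive},\ N\text{ narrow},\ c>1).\label{b5}
\end{align}
If $\phi$ is massless and $h(t,x)$ has frequencies and angular modes $O(L)$, then
\begin{equation}\label{b6}
\|h\phi\|_{L^1L^2}\lea\|h\|_{L^2L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ptV} and the Strichartz estimate, $\|V\|_{L^2L^\infty}\lea\min(X_1T^{-1/2},T^{1/4})$. The geometric mean gives the first bound in \eqref{b1}.

By \eqref{ptN}, $\iint\sup_\theta(|N|^2+|\nabla N|^2)\,drdt\lea1$. With the Sobolev inequality in $r$ this gives the second bound in \eqref{b1}. With \eqref{circ} it gives \eqref{b3}.

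The bounds \eqref{b2} and \eqref{b6} follow from \eqref{kss}, combined with \eqref{ptV} and \eqref{sob} respectively. Finally, \eqref{b4} and \eqref{b5} follow from \eqref{b1}, \eqref{ptN} and Lemma \ref{kato}(b).
\end{proof}

The next estimate has no loss in $T$.

\begin{lemma}\label{class}
If $g$ is supported in $r\le2T^{1/2}$, then for $t\in I_T$
\[
|e^{\pm ict|D|}h_0(D)\Pi_{\le L}g|\lesssim w\,\|g\|_Y.
\]
\end{lemma}

\begin{proof}
Let $\|g\|_Y=1$. The $m$-th modes of $g$ and $\Delta g$ are $O(\la m\ra^{-8}\la r\ra^{-1-\delta_5})$. We apply \eqref{ker} with $j=3$ to $g$ if $\lambda\le1$, and to $\lambda^{-2}\Delta g$ if $\lambda>1$. The sum in $m$ converges.

For $r\le ct/2$ the piece of frequency $\lambda$ is $O(\lambda^2\la\lambda T\ra^{-3}T^{1/2})$, and these bounds sum to $O(T^{-3/2})$. For $r\ge ct/2$ it is bounded by a multiple of
\[
\frac{T^{-1/2}}{\la\lambda\ra^2}\sum_{s=|\rho|,\,r+ct}\int_0^\infty\frac{\lambda\,\la r'\ra^{-1/2-\delta_5}}{\la\lambda(s-r')\ra^3}\,dr'
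\lesssim\frac{T^{-1/2}}{\la\lambda\ra^2}\min(\lambda,\la\rho\ra^{-1})^{1/2+\delta_5}.
\]
The sum in $\lambda$ is $O(w)$.
\end{proof}

\section{Trilinear estimates}\label{s4}

For three waves, not all of the same type, let
\[
\cT(\phi_1,\phi_2,\phi_3)=\iint\chi_T\,\phi_1\phi_2\phi_3\,dxdt.
\]
For free waves, $\cT_\tau$ denotes the same integral with the additional factor $e^{-i\tau t}$.

Let $\zeta_1+\zeta_2+\zeta_3=0$ be the frequencies. Let $e_j=\pm(m_j^2+c_j^2|\zeta_j|^2)^{1/2}$ be the signed energies, where $(m_j,c_j)$ is $(0,c)$ or $(1,1)$. The velocities are $v_j=\nabla e_j=c_j^2\zeta_j/e_j$, and the phase is $\Phi=e_1+e_2+e_3$. If the profiles are $h_j$, then with $\fd(s)=T\la Ts\ra^{-K}$,
\begin{equation}\label{abs}
|\cT_\tau|\lesssim\iint\fd(\Phi-\tau)\,|\hat h_1\hat h_2\hat h_3|\,d\zeta_2d\zeta_3.
\end{equation}
Here are three observations that we use repeatedly.

(i) The phase is algebraic, so on each line it has a bounded number of intervals of monotonicity. Fix one frequency and integrate along coordinate lines in another. This gives
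\begin{equation}\label{trace}
\int\fd(\Phi-\tau)|\nabla\Phi||H|^2\lesssim\|H\|\|\nabla H\|,\qquad
\int_{|\zeta|\lesssim\lambda}\fd(\Phi-\tau)|\nabla\Phi|\lesssim\lambda.
\end{equation}

(ii) Suppose that $\cT$ is negligible when all three modulations are at most $\mu$. Suppose also that $|\int\phi_1\phi_2\phi_3\,dx|$ is bounded at each time by $B$ times the norms of the profiles. Then, for profiles of norm $1$ in $H^b_T$, \eqref{mod} gives
\begin{equation}\label{hm}
|\cT|\lea B\,(T/\mu)^{1/2}.
\end{equation}

(iii) If $c<1$, $\phi_1$ is massive and the other two waves are massless, then
\begin{equation}\label{nonres}
|\Phi|\ge(1-c)\,\omega(\zeta_1)-2\min(|\zeta_2|,|\zeta_3|).
\end{equation}

\subsection{Estimates on the resonant set}

The first lemma is a quantitative form of a classical bound for generalised Radon transforms \cite[Chapter XI]{Stein}.

\begin{lemma}\label{tt}
Let $B\ge2$, and let $a(p,q)$ be supported in a ball of radius $B$ in $\RR^2\times\RR^2$. Assume that the derivatives of $a$ and $\nabla\Psi$ up to order $10$ are bounded by $B$ within distance $1/B$ of the support of $a$. Assume also that the matrix $\nabla_p\nabla_q\Psi$ is symmetric, and that on the support of $a$
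\[
\mathcal R:=\nabla_p\Psi\cdot\mathrm{adj}(\nabla_p\nabla_q\Psi)\nabla_q\Psi\quad\text{satisfies}\quad|\mathcal R|\ge1/B.
\]
Then the operator $\mathcal K$ with kernel $a\int\chi_Te^{it\Psi}dt$ has norm $\lesssim B^CT^{-1/2}$ on $L^2$.
\end{lemma}

\begin{proof}
Localise $p$ and $q$ to balls of radius $B^{-C_2}$, where $C_2\gg C_1\gg1$. If $|\Psi|\ge B^{-C_1}$ at the centre, the kernel is $O(B^CT^{-1})$.

Otherwise let $G=(\Psi,\nabla_q\Psi)$. The matrix $(G,\del_{p_1}G,\del_{p_2}G)$ has determinant $\Psi\det\nabla_p\nabla_q\Psi-\mathcal R$, which has modulus at least $1/(2B)$. By Taylor's formula, for $\nu\in[1/4,4]$,
\[
|G(p,q)-\nu G(p',q)|\ge B^{-C}d,\qquad d=|1-\nu|+|p-p'|.
\]
The kernel of $\mathcal K\mathcal K^*$ is
\[
T^2\iiint e^{iTs(\Psi(p,q)-\nu\Psi(p',q))}\,s\chi(s)\chi(\nu s)\,a(p,q)\overline{a(p',q)}\,ds\,dq\,d\nu.
\]
In the variables $(s,q)$, the gradient of the phase is at least $B^{-C}Td$, and its derivatives are $O(B^CTd)$. Four integrations by parts bound the kernel by $B^CT^2\int\la Td\ra^{-4}d\nu$. Schur's test gives $\|\mathcal K\mathcal K^*\|\lesssim B^CT^{-1}$.
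\end{proof}

We apply this with $(p,q)=(\zeta_2,\zeta_3)$ and $\Psi=\Phi-\tau$. Then $\nabla_p\Psi=v_2-v_1$ and $\nabla_q\Psi=v_3-v_1$, and the mixed Hessian is $(c_1^2I-v_1\otimes v_1)/e_1$. Hence
\begin{align}
e_1\mathcal R&=(c_1^2-|v_1|^2)(v_2-v_1)\cdot(v_3-v_1)+\big(v_1\cdot(v_2-v_1)\big)\big(v_1\cdot(v_3-v_1)\big)\label{R1}\\
&=(c_1^2-v_1\cdot v_2)(c_1^2-v_1\cdot v_3)-(c_1^2-|v_1|^2)(c_1^2-v_2\cdot v_3).\label{R2}
\end{align}
In Lemmas \ref{res} and \ref{hlh} all waves are free, $\phi_2$ and $\phi_3$ have norm $1$, and $\gamma_0>0$ depends only on $c$.

\begin{lemma}\label{res}
Let the profile of $\phi_1$ be a packet of width $X$ and norm $1$. Assume that all frequencies are $\lesssim M$, that the massless ones are $\gtrsim1/M$, and that $|\tau|\le3T^{-\delta_1}$. If $c>1$, assume also that either $\phi_1$ is massive or both $\phi_2$ and $\phi_3$ are massive. Then
\[
|\cT_\tau|\lesssim M^CX^{1/3}T^{-\gamma_0}.
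\]
\end{lemma}

\begin{proof}
Let $A=(\zeta_2\wedge\zeta_3)^2$. We use as coordinates the three energies and the polar angle $\theta$ of $\zeta_2$. For each orientation of $(\zeta_2,\zeta_3)$, the measure $d\zeta_2d\zeta_3$ is a constant multiple of $|e_1e_2e_3|A^{-1/2}de\,d\theta$.

Let $F_1(e_1)$ be the supremum of $|\hat h_1|$ on the corresponding circle. Let $F_2,F_3$ be the $L^2_\theta$ norms of $\hat h_2,\hat h_3$. Then $\|F_j\|_{L^2(de_j)}\lesssim M^C$ and $F_1\lesssim X$. Apply Cauchy--Schwarz in $\theta$. The part of \eqref{abs} over a set $S$ of energies is then at most $M^C$ times an average in $\tau'$ of
\[
\mathcal J(S)=\iint_SF_1F_2F_3\,A^{-1/2}\,de_2de_3,\qquad e_1=\tau'-e_2-e_3.
\]
The range $|\tau'|>4T^{-\delta_1}$ is negligible.

\emph{Step 1. The polynomial $A$.} By Heron's formula, $A$ is a quartic polynomial in the energies. Take first $\tau'=0$. For massive energies $e,e'$ and a massless energy $cs$,
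\[
A=s^2q_0,\qquad q_0=-(1-c^2)ee'-\tfrac14(1-c^2)^2s^2-1.
\]
For two massless energies $cs$ and $cs'$,
\[
4A=q_1q_2,\qquad q_1=1+(1-c^2)(s+s')^2,\qquad q_2=c^2(s+s')^2-(s-s')^2-1.
\]
Each $q_j$ is a quadratic form plus or minus $1$, so Euler's identity gives $|q_j|+M|\nabla q_j|\gtrsim1$. Also $|q_1+q_2|=4|ss'|\gtrsim M^{-2}$. It follows that
\begin{equation}\label{H1}
|A|+|\nabla A|\gtrsim M^{-C}.
\end{equation}

Now fix $e_2$ or $e_3$, and regard $A$ as a polynomial in the other variable. We claim that it has a coefficient of positive degree and of size $\gtrsim M^{-C}$. If the two varying energies belong to waves of different types, the quartic coefficient is a nonzero constant. If both are massive, the quadratic coefficient is $(1-c^2)s^2$. If both are massless, it is a constant multiple of $q_1$. Our assumption then forces $c<1$, so $q_1\ge1$.

Both properties persist for $|\tau'|\le4T^{-\delta_1}$, because $\delta_2\ll\delta_1$.

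\emph{Step 2. Bounds without oscillation.} By Cauchy--Schwarz, the region $A\gtrsim M^{-C}$ contributes $O(M^C)$. For smaller dyadic $a$, use \eqref{H1} to split $\{A\sim a\}$ into two sets, on which $|\del_{e_2}A|$ or $|\del_{e_3}A|$ is $\gtrsim M^{-C}$. Let $S$ be the first of them; the second is symmetric.

The slices of $S$ with $e_3$ fixed have length $\lesssim M^Ca$. By Step 1, those with $e_2$ fixed have length $\lesssim M^Ca^{1/4}$. We obtain two bounds, by Cauchy--Schwarz and by Schur's test:
\[
\mathcal J(S)\lesssim a^{-1/2}\|F_1F_2\|_{L^2}\|F_3\|_{L^2(S)}\lesssim M^C,\qquad
\mathcal J(S)\lesssim M^CXa^{1/8}.
\]
Summing in $a$, we find
\begin{equation}\label{crit}
|\cT_\tau|\lesssim M^C\log T.
\end{equation}

\emph{Step 3. Curvature.} Put $\ell_j=e_1e_j-c_j^2\,\zeta_1\cdot\zeta_j$. By \eqref{R2},
\[
R:=c_1^{-4}e_1^3e_2e_3\mathcal R=\ell_2\ell_3-m_1^2\big(e_2e_3-c_1^{-2}c_2^2c_3^2\,\zeta_2\cdot\zeta_3\big).
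\]
The inner products are quadratic polynomials in the energies, so $R$ is a quartic polynomial. On the plane $\Phi=\tau'$, the coefficients of $e_1^2$ and $e_2^2$ in $\ell_2$ are nonzero multiples of $c_3^{-2}-c_1^{-2}$ and $c_3^{-2}-c_2^{-2}$. They do not both vanish, because $c\ne1$. The same holds for $\ell_3$. So the quartic part of $R$ is nonzero and independent of $\tau'$.

The set $\{|R|\le2\kappa\}$ therefore has area $\lesssim M\kappa^{1/4}$. Split it at $A=\kappa^{1/5}$. Use Step 2 below this level, and the Hilbert--Schmidt norm above it. Its contribution is $\lesssim M^CX\kappa^{1/40}$.

On $\{|R|\ge\kappa\}$ we insert smooth cutoffs and apply Lemma \ref{tt}, with $B=(MX/\kappa)^C$. If $\kappa$ is a small negative power of $T$, we obtain $|\cT_\tau|\lesssim(MX)^CT^{-1/C}$. Interpolation with \eqref{crit} finishes the proof.
\end{proof}

\begin{lemma}\label{hlh}
The following bounds hold for all $\tau$.

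(a) Let $\phi_1$ be massless, with frequencies $\le\lambda\lesssim L$ and angular modes $O(L)$. Let $\phi_2,\phi_3$ be massive, with frequencies $\ge\Lambda_0\la\lambda\ra$. Then $|\cT_\tau|\lea\|\la x\ra^{1/3}h_1\|$.

(b) Let $c>1$, and let $h_1$ be a massive packet of width $X$ and norm $1$. Let $\phi_2,\phi_3$ be massless, with opposite signs and frequencies $\gtrsim M$. Then $|\cT_\tau|\lea X^{1/3}T^{-\gamma_0}$.
\end{lemma}

\begin{proof}
Fix $p=\zeta_2$ or $p=\zeta_3$. Let $k=|\zeta_1|$, and let $\theta$ be the angle between $\zeta_1$ and $p$. Squaring the equation $\Phi=\tau'$, we put it in the form $k\cos\theta=\varphi(k)$. Since $|p|$ is large, $|\varphi'|$ is close to $c$ in case (a), and is at most $1/c+o(1)$ in case (b). In both cases the derivatives of $k\pm\varphi$ are bounded away from zero.

On this curve $|\del_\theta\Phi|\sim(k^2-\varphi^2)^{1/2}$. Put $G(k)=k^{1/2}\sup_{|\zeta|=k}|\hat h_1(\zeta)|$. The integral of $|\hat h_1|$ against the measure $\delta(\Phi-\tau')\,d\zeta_1$ is at most a multiple of
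\[
\sum_\pm\int G(k)\,|k\pm\varphi(k)|^{-1/2}\,dk\lea\|G\|_{L^4}.
\]
For a profile of width $X$ and norm $1$ we have $\|G\|_{L^2}\lea1$. By \eqref{circ}, $\|G\|_{L^\infty}\lea X^{1/2}$. Schur's test thus gives $|\cT_\tau|\lea X^{1/4}$. A dyadic decomposition in $x$ proves (a).

In case (b) we have $|v_2-v_3|\lesssim L/M$ and $|v_2-v_1|\ge c-1$. So \eqref{R1} gives $|\mathcal R|\gtrsim L^{-3}$. Apply Lemma \ref{tt} on unit balls in $\zeta_2$. The corresponding sets of $\zeta_3$ have overlap $O(L^2)$, so $|\cT_\tau|\lea X^CT^{-1/2}$. Interpolation of the two bounds proves (b).
\end{proof}

\subsection{Estimates at low frequency}

Let $c_*>0$ be a small constant that depends on $c$. From now on $\phi$ and $\phi'$ denote waves whose profiles have norm at most $1$ in $H^b_TL^2$.

\begin{lemma}\label{low}
Let the profiles of $N$ and $V$ be packets, massless and massive, of norm $1$ in $H^b_T[X_0]$ and $H^b_T[X_1]$. In (a) and (b), $\phi'$ is massless of frequency $\lambda'$.

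(a) If $c>1$ and $\phi$ is massive, then $|\cT(N,\phi,\phi')|\lea(\ul'X_0)^{1/2}$.

(b) If $\lambda'\le c_*$ and $\phi$ is massless, then
\[
|\cT(V,\phi,\phi')|\lea(\lambda'X_1)^{1/2},\qquad
|\cT(V,N,\phi')|\lea(\lambda'X_1)^{1/2}\min(1,X_0/T)^{1/2}.
\]

(c) If $N$ has frequency $\lambda\le1$, and $\phi,\phi'$ are massive with opposite signs, then $|\cT(N,\phi,\phi')|\lea X_0^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{circ}, the $L^2$ norm of a massless $\phi'(t)$ on the shell is $\lea(\ul'X_0)^{1/2}$.

(a) If $N$ is narrow, combine this bound with \eqref{b5}. Otherwise use \eqref{b3} for $N\phi'$.

(b) If $N$ is not narrow, the second estimate follows from the first.

Let $c<1$. By \eqref{nonres} we may use \eqref{hm} with $\mu\sim1$. For the first estimate we take $B\lea\min(X_1/T,\lambda')$, by \eqref{ptV} and Bernstein's inequality. For narrow $N$ we take $B\lea T^{-1}X_1^{1/2}(\lambda'X_0)^{1/2}$.

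Let $c>1$. Then $|v_1-v_2|$ and $|v_1-v_3|$ are at least $c-1$. Apply Cauchy--Schwarz in \eqref{abs}, grouping $\hat h_1$ with $\hat h_3$. The two bounds in \eqref{trace} give the first estimate. Now let $N$ be narrow. If $X_1\le T/L^3$, then $NV$ is negligible. Otherwise the second estimate follows from (a).

(c) By Lemma \ref{hlh}(a) we may assume that the massive frequencies are bounded. Let $n=\zeta_1/|\zeta_1|$ and $a_j=v_j-v_1$ for $j=2,3$. Since $\omega$ is strictly convex, $|(a_2-a_3)\cdot n|\gtrsim\lambda$. By symmetry it is enough to treat the region $|a_2\cdot n|\gtrsim\lambda$.

Apply Cauchy--Schwarz in \eqref{abs} with the weight $|a_3|+1/T$, grouping $\hat h_1$ with $\hat h_2$. For fixed $\zeta_2$ we have $|\nabla_{\zeta_1}\Phi|=|a_3|$. So \eqref{trace} gives
\[
\int\fd(\Phi-\tau)\,(|a_3|+1/T)\,|\hat h_1|^2\,d\zeta_1\lesssim X_0.
\]
For fixed $\zeta_3$, the vector $a_3$ depends only on $n$, and the radial derivative of $\Phi$ is $\gtrsim\lambda$ in modulus. Hence
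\[
\int\frac{\fd(\Phi-\tau)}{|a_3|+1/T}\,d\zeta_1\lesssim\int_{S^1}\frac{dn}{|v_3\mp cn|+1/T}\lesssim\log T.\qedhere
\]
\end{proof}

\subsection{Estimates with a potential}

In the next two propositions, massless frequencies are dyadic and at least $T^{-100}$, with no upper bound. We call a factor \emph{fast} if its modulation exceeds $T^{-\delta_1}$, and \emph{slow} otherwise. By \eqref{mod}, the fast part of $\phi$ or $\phi'$ is $O(T^{\delta_1/2})$ in $L^2L^2$. The fast part of a potential is $O(T^{\delta_1-1/20})$. If all three factors are slow, only $\cT_\tau$ with $|\tau|\le3T^{-\delta_1}$ occurs, and regions where $|\Phi|\gtrsim1$ are negligible.

\begin{proposition}\label{PV}
Let $V$ be a massive potential, and let $\phi$ be massless of frequency $\lambda$. Then
\[
|\cT(V,\phi,\phi')|\lesssim T^{-\delta_3}\ul^{-\sigma}\cdot
\begin{cases}1&\text{if $\phi'$ is massive},\\(\ul')^\sigma&\text{if $\phi'$ is massless of frequency $\lambda'$}.\end{cases}
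\]
\end{proposition}

\begin{proof}
If $\phi'$ is massless and $\lambda'\le1/M$, use Lemma \ref{low}(b). We exclude this case from now on. Terms with a fast factor are $O(T^{-1/30})$: use \eqref{b6} if $V$ is fast, and \eqref{b1} otherwise. So let all factors be slow.

If $\lambda\le1/M$, then \eqref{b2} gives $|\cT|\lesssim T^{C\delta_6}$. This is enough, because $\lambda^\sigma\lesssim T^{-\delta_2^2}$, and because a massless $\phi'$ must have $\lambda'\gtrsim1$ unless $|\Phi|\gtrsim1$.

If $1/M\le\lambda\le M$, use Lemma \ref{res}.

If $\lambda\ge M$, then $|\Phi|\gtrsim1$ except in the situation of Lemma \ref{hlh}(b), which gives the result.
\end{proof}

\begin{proposition}\label{PN}
Let $N$ be a massless potential, and let $\phi$ be massive.

(a) If $\phi$ has frequencies $\lesssim M$ and $\phi'$ is massive, then $|\cT(N,\phi,\phi')|\lesssim T^{-\delta_3}$.

(b) Let the profile $h$ of $\phi$ satisfy $\|\del_th\|_{L^2(\RR;L^2)}\lesssim T^{-1/20}$, and let $\phi'$ be massless of frequency $\lambda'$. Then $|\cT(N,\phi,\phi')|\lesssim T^{C\delta_5}(\ul')^\sigma$.
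\end{proposition}

\begin{proof}
(a) If $N$ is fast, put $\phi$ and $\phi'$ in $L^4L^4$. If one of these two is fast, apply \eqref{b4} to the other. These terms are $O(T^{-1/30})$.

Let all factors be slow. If $\lambda\ge1/M$, use Lemma \ref{res}. If $\lambda\le1/M$ and the massive waves have the same sign, then $|\Phi|\ge1$. If they have opposite signs, Lemma \ref{low}(c) gives the bound $\lambda^\sigma T^{C\delta_5}$.

(b) For $c>1$ this follows from Lemma \ref{low}(a). Let $c<1$. If $N$, $\phi$ or $\phi'$ is fast, use \eqref{b6}, \eqref{b1} or \eqref{b4} respectively. These terms are $O(T^{-1/30})$, which is enough because $(\ul')^\sigma\ge T^{-100\sigma}$. If all factors are slow, then by \eqref{nonres} we may assume that both massless frequencies are $\gtrsim1$ and that all frequencies are $O(L)$. Lemma \ref{res} then applies.
\end{proof}

\section{Proof of the main theorem}\label{s5}

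\subsection{Initialisation of the iteration method}

Let $P_{\rm hi}$ be a smooth radial multiplier that vanishes for $|\xi|\le\Lambda_0$ and equals $1$ for $|\xi|\ge2\Lambda_0$.

\begin{definition}
The Banach space $\cX$ consists of the pairs $U=(g,f)$ that have a limit $U_\infty=(g_\infty,f_\infty)$ in $Z$ as $t\to\infty$, and for which the following norm is finite. The suprema are over all dyadic $T\ge1$, and $V=e^{-it\omega(D)}f$.
\begin{align*}
\|U\|_\cX={}&\|U_\infty\|_Z+\|g_\infty\|_Y+\sup_TT^{\delta_7}\|\psi_T(U-U_\infty)\|_{H^b_TZ}\\
&+\sup_T\Big(T^{-\delta_4}\|\psi_Tg\|_{H^b_T\cH}+T^{-2\delta_8}\|\psi_Tf\|_{H^b_T\cH}+T^{1/20}\|\del_t(\psi_TU)\|_{L^2(\RR;\cH)}\Big)\\
&+\sup_TT^{-\delta_8}\sum_{|I|\le K}\|w_T^{1/2}P_{\rm hi}\Gamma^IV\|_{L^2L^2}.
\end{align*}
\end{definition}

Let $U_0$ be the profile of the data at $t=1$. By \eqref{sob}, the bound that follows it, and Lemma \ref{kato}, the constant function $U_0$ satisfies $\|U_0\|_\cX\lesssim\epsilon$. We look for a solution of
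\begin{equation}\label{fix}
U=U_0+\mathcal B(U,U),\qquad\mathcal B(U,U')=\sum_{T\ge1}\int_1^t\chi_TF(U,U')\,dt'.
\end{equation}
In $F(U,U')$ the massless factor $N$ comes from $U$, and the massive factor $V$ from $U'$.

\subsection{The solution mapping}

\begin{proposition}\label{map}
We have $\|\mathcal B(U,U')\|_\cX\lesssim\|U\|_\cX\|U'\|_\cX$.
\end{proposition}

Assume that both norms equal $1$. For bounded $T$, the estimates below follow from \eqref{crude}. So let $T$ be large. We multiply both profiles by $\psi_T$, after which Lemma \ref{dec} applies to them. Massless frequencies below $T^{-100}$, in an input or in the output, contribute $O(T^{-2})$ to every norm below. This follows from Bernstein's inequality and the proof of \eqref{crude}, and we discard these frequencies.

\begin{lemma}\label{weighted}
We have $[F]_Z+\|\int\chi_TF_w\,dt\|_Y\lesssim T^{-2\delta_7}$.
\end{lemma}

\begin{proof}
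By Lemma \ref{dec} and \eqref{crude}, we may assume that $N$ and $V$ are potentials. We use \eqref{dual}.

\emph{Step 1. The Klein-Gordon equation.} Put $\lambda_*=\lambda$ if $V$ is not conjugated, and $\lambda_*=1$ if it is. Differentiate $\hat F_k(\xi)$ with the frequency of $N$ held fixed. Each derivative costs $X_1+\lambda_*T$, so $F_k$ is negligible for $r\ge L(X_1+\lambda_*T)$. It is therefore enough to bound
\[
\mathcal Q=(X_1+\lambda_*T)^\beta\,|\cT(N,V,\phi')|
\]
for massive $\phi'$. Let $X_*=\lambda_*T^{1-\delta_4}$.

If $X_1\ge X_*$, Proposition \ref{PN}(a) gives $\mathcal Q\lesssim T^{\delta_4-\delta_3}$.

If $X_1<X_*\le X_0$, Proposition \ref{PV} gives $\mathcal Q\lesssim T^{\delta_4-\delta_3}X_0^{\beta-\alpha}$, which is enough.

Let $X_0,X_1<X_*$. Then $N$ is narrow, and for $c>1$ the product $NV$ is negligible. For $c<1$ we claim that \eqref{hm} applies with $\mu=L^{-5}\lambda_*^2$. If $V$ is conjugated, this is because $|\Phi|\gtrsim1$. Otherwise the integral to consider is
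\[
\iint\chi_T\,e^{it(\Phi-\tau)}\hat g(\eta)\hat f(\xi-\eta)\,d\eta\,dt,\qquad\Phi=\omega(\xi)-\omega(\xi-\eta)\mp c|\eta|,
\]
with $|\tau|\le3\mu$. The scaling field $S=t\del_t-\eta\cdot\nabla_\eta$ annihilates $t|\eta|$, so
\[
S\big(t(\Phi-\tau)\big)=t\big(\omega(\xi)-\omega(\xi-\eta)-\eta\cdot\nabla\omega(\xi-\eta)-\tau\big)\gtrsim L^{-3}\lambda^2T
\]
by convexity. The $j$-th power of $S$ applied to the phase is $O(L^j\lambda^2T)$. On the amplitude, each $S$ costs $\lambda(X_0+X_1)$. So each integration by parts gains $L^CT^{-\delta_4}$, and the claim follows.

On the shell, \eqref{ptV} gives $|V|\lea X_1^{1/2}/T$ for a packet of norm $1$. Using \eqref{hm} and $X_0\ge1/\lambda$, we get
\[
\mathcal Q\lea(\lambda_*T)^\beta\,\frac{(X_1/T)^{1/2}}{\lambda_*}\,\frac{\ul^\sigma}{X_0^\alpha X_1^\beta}
=\frac{\ul^\sigma}{\lambda_*^{1/2}X_0^\alpha}\Big(\frac{X_1}{\lambda_*T}\Big)^{\delta_6}\lea T^{-\delta_4\delta_6}.
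\]

\emph{Step 2. The wave equation.} Fix an output frequency $\lambda'\lesssim L$. Differentiating as in Step 1, now with the frequency of $V$ fixed, we see that $P_{\lambda'}F_w$ is negligible for $r\ge LR$, where $R=T+X_0+1/\lambda'$. The fields $\Gamma$ cost only powers of $L$. So by \eqref{sob}, an $L^2$ bound with the weight $(\ul')^{-\sigma}\la x\ra^{1/2+\delta_5}$ controls both $Z$ and $Y$.

If $\lambda'\le T^{-\delta_4}$, Lemma \ref{low}(b) bounds this weighted norm by
\[
T^{C\delta_5}(\lambda')^{1/2-\sigma}R^{1/2}(X_0+T)^{-1/2}
\lesssim T^{C\delta_5}\big((\lambda')^{1/2-\sigma}+(\lambda')^{-\sigma}T^{-1/2}\big)\lesssim T^{-\delta_4/4}.
\]

Let $\lambda'\ge T^{-\delta_4}$. In the region $r\lesssim T^{2\delta_4}X_0$, Proposition \ref{PV} bounds the weighted norm by $T^{C\delta_4-\delta_3}$. If $X_0\ge T^{1-\delta_4}$, the remaining region is negligible.

It remains to treat $X_0\le T^{1-\delta_4}$ and $r\ge T^{2\delta_4}X_0$. This region contains the backward radiation. The source $NV$ lies on the shell, where $r'=ct+\rho'$ with $|\rho'|\le L^2X_0$. So in \eqref{ker} only the term with $ct+r'-r$ is not negligible, and only for $r\sim T$. For free waves with packets of norm $1$, \eqref{ptN} and \eqref{ptV} give
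\begin{align*}
\int\chi_T|P_{\lambda'}F_w(t,x)|\,dt
&\lea\frac{X_1^{1/2}}{T^{3/2}}\iint_{|\rho'|\le L^2X_0}\lambda'\Big\la\frac{\lambda'(2ct+\rho'-r)}L\Big\ra^{-2}\Theta(\rho')\,dt\,d\rho'\\
&\lea T^{-3/2}(X_0X_1)^{1/2}.
\end{align*}
For potentials the right side becomes $T^{-3/2}X_0^{\delta_5}X_1^{\delta_6}$. This is more than enough for $Y$.

If $\lambda'\ge c_*$, the same estimate bounds the $Z$ norm by $L^C$ times
\[
(X_0/T)^{\delta_5}X_1^{\delta_6}\le T^{-\delta_4\delta_5+C\delta_6}.
\]
If $\lambda'\le c_*$, Lemma \ref{low}(b) gives the same bound for the $Z$ norm, because $R\sim T$.
\end{proof}

\begin{lemma}\label{top}
We have $\|F\|_{L^2\cH}\lesssim T^{-1/10}$ and $[F_w]_\cH\lesssim T^{\delta_4}$. For $|I|\le K$ we can write
\[
\Gamma^IF_k=F'+e^{it\omega(D)}G,\qquad[F']_{L^2}\lesssim1,\qquad\|w^{-1/2}G\|_{L^2L^2}\lesssim T^{\delta_8},
\]
where $G$ has frequencies $\ge2\Lambda_0$.
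\end{lemma}

\begin{proof}
We write
\[
NV=\sum_A\Pi_AN\cdot(1-\Pi_{\le A/2})V+\sum_A(1-\Pi_{\le A})N\cdot\Pi_AV,
\]
and apply the Leibniz rule. We have $\|\Gamma^J(1-\Pi_{\le A/2})h\|\lesssim A^{|J|-K}\|h\|_\cH$ for $|J|\le K$. So the terms with $A>L$ are negligible.

For $A\le L$, the operators $A^{-|J|}\Gamma^J\Pi_A$ are uniformly bounded on $L^2$, $Z$ and $\cH$. By Lemma \ref{dec}, $\Gamma^I(NV)$ is a sum of $O(\log^3T)$ products of two kinds, and an error $O(T^{-5})$ in $L^1\cap L^2$:
\begin{enumerate}
\item a massive potential times a massless wave, whose part of frequency $\lambda$ has norm $O(\ul^\sigma T^{\delta_4})$ in $H^b_TL^2$;
\item a massless potential times a massive wave of norm $O(T^{2\delta_8})$, whose profile has time derivative $O(T^{-1/20})$ in $L^2(\RR;L^2)$.
\end{enumerate}
Potentials have frequencies $O(L)$. So the high dyadic frequencies of the other factor give almost orthogonal contributions.

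The bound in $L^2\cH$ follows from \eqref{b1} and \eqref{b4}, since $\cD$ costs at most $T^{100\sigma}$.

By Proposition \ref{PV}, products of the first kind contribute $\lea T^{\delta_4-\delta_3}$ to both $[F_w]_\cH$ and $[F']_{L^2}$. By Proposition \ref{PN}(b), products of the second kind contribute $\lesssim T^{C\delta_5}$ to $[F_w]_\cH$. If $V$ is replaced by $P_{\le M}V$, then by Proposition \ref{PN}(a) they contribute $\lea T^{2\delta_8-\delta_3}$ to $[F']_{L^2}$.

We are left with $\Gamma^I(\Pi_{\le L}N\cdot P_{>M}V)$ in the Klein-Gordon equation. If at least one $\Gamma$ falls on $N$, we gain a factor $L/M$, and Lemma \ref{hlh}(a) puts the term in $F'$. In the term $\Pi_{\le L}N\cdot\Gamma^IP_{>M}V$ we split
\[
g=\varphi g_\infty+(1-\varphi)g_\infty+(g-g_\infty),
\]
where $\varphi$ is a smooth radial cutoff to $r\le2T^{1/2}$ that equals $1$ for $r\le T^{1/2}$.

With the weight $\la x\ra^{1/3}$ and the cutoff $\psi_T$, the last two pieces are $O(T^{-\delta_7})$ in $H^b_TL^2$. By Lemma \ref{hlh}(a), they contribute $\lea T^{2\delta_8-\delta_7}$ to $[F']_{L^2}$.

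The first piece defines $G$. By Lemma \ref{class},
\[
|G|\lesssim w\sum_{h_1}|\Gamma^Ih_1(D)P_{>M}V|.
\]
The multipliers are bounded on $L^2(w\,dx)$, so the last line of the $\cX$ norm gives the bound on $G$. The frequencies of $G$ are $\gtrsim M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{map}]
For large $T$, the $T$-th term of $\mathcal B$ vanishes for $t\le T/2$, and it is constant for $t\ge2T$. So \eqref{duh} and Lemma \ref{weighted} control the first line of the $\cX$ norm.

The bounds on $F_w$ and $F'$ in Lemma \ref{top}, with \eqref{duh}, control their contributions to the $H^b_T\cH$ norms. The contribution of $F'$ to the last line follows from this and from Lemma \ref{kato}(a) for free waves.

Consider the Duhamel integral of $\chi_TG$. By Lemma \ref{kato}(a), it is $O(T^{\delta_8})$ in $L^\infty L^2$. It obeys the same bound in $L^2(w_{T'}dxdt)$ on every interval $I_{T'}$. These bounds sum over $T\lesssim T'$ to $O((T')^{\delta_8})$, as the last line of the norm requires.

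Lemma \ref{kato}(a) for free waves and \eqref{dual} also give $[e^{it\omega(D)}G]_{L^2}\lea T^{\delta_8}$, which is $O(T^{2\delta_8})$. This controls the contribution of $G$ to the $H^b_T\cH$ norm.

Finally, $\|\del_t(\psi_T\mathcal B)\|_{L^2(\RR;\cH)}\lesssim T^{-1/10}+T^{-1/2+\delta_4}$.
\end{proof}

\subsection{Contraction mapping and the global existence result}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{map} and bilinearity, the right side of \eqref{fix} is a contraction on a ball of radius $O(\epsilon)$ in $\cX$, if $\epsilon_0$ is small. The fixed point solves $\del_tU=F(U,U)$ for $t\ge1$. We recover the solution as
\[
v=\omega(D)^{-1}\mathrm{Re}\,V,\qquad u=u_0+\int_1^t\mathrm{Im}\,N\,dt'.
\]
It is unique by the usual energy estimate for semilinear systems.

The first line of the $\cX$ norm gives $\|U(t)-U_\infty\|\lesssim\epsilon t^{-\delta_7}$. This is the scattering statement, with $\gamma=\delta_7$.

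For \eqref{decay}, we decompose $U/\epsilon$ on $I_T$ by Lemma \ref{dec}. The remainder is handled by \eqref{sob}. By \eqref{ptN}, a massless potential is $\lea T^{-\alpha}$, whether or not it is narrow. By \eqref{ptV}, a massive potential is $\lea T^{-1/2+C\delta_6}\la r\ra^{-1/2}$, and for $r\ge t+L^2X_1$ it decays rapidly. Since $\delta_1$ is small in terms of $\delta$, \eqref{decay} follows.
\end{proof}

\end{document}
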